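\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\UW}{\operatorname{UW}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defn}[1]{\emph{#1}}

\title[Subsets of coarsely two-dimensional CAT(0) spaces]{1-acyclic subsets of a coarsely two-dimensional CAT(0) space are nearly CAT(0)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\kappa\le 0$, and let $X$ be a proper $\CAT(\kappa)$ space of any dimension, whose spheres about some point have Urysohn $1$-width at most $w$. Let $E\subset X$ be rectifiably connected with $H_1(E)=0$, and give $E$ its path metric. We show that the inclusion of $E$ in its $100w$-neighborhood factors, by $1$-Lipschitz maps, through a complete $\CAT(\kappa)$ space. One can take $w=0$ if $X$ has dimension two, and $w<\infty$ if $X$ has asymptotic dimension two.
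\end{abstract}

\maketitle

Ricks \cite{ricks} proved that a closed, rectifiably connected subset $E$ of a locally finite $\CAT(\kappa)$ polyhedral $2$-complex, $\kappa\le0$, is $\CAT(\kappa)$ in its path metric provided $H_1(E)=0$. Lytchak and Stadler \cite{ls} extended this to all contractible two-dimensional $\CAT(\kappa)$ spaces. Both proofs rely on extending geodesics inside the support of a top-dimensional homology class, and both conclusions fail as soon as the ambient space contains a Euclidean $3$-ball, however small.

In this paper we remove the bound on the dimension. We show that the failure is confined to a single scale, which measures how far the spheres of the ambient space are from being graphs. The \defn{Urysohn $1$-width} $\UW(S)$ of a compact metric space $S$ is the infimum of all $\delta$ such that $S$ has a continuous map to a finite graph with fibers of diameter at most $\delta$. For a proper $\CAT(\kappa)$ space $X$, with $\kappa\le 0$ as always below, put
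\[
w(X)=\inf_{p\in X}\ \sup_{t>0}\ \UW\big(\{x\in X: d(p,x)=t\}\big).
\]
We write $d_A$ for the induced path metric of a subset $A$. Homology is singular, with coefficients in any fixed nonzero commutative ring.

\begin{thmA}[Corollary \ref{subsets}]\label{A}
Let $X$ be a proper $\CAT(\kappa)$ space with $w=w(X)<\infty$. Let $E\subset X$ be rectifiably connected with $H_1(E)=0$, and let $N$ be the closed $100w$-neighborhood of $E$. Then there are a complete $\CAT(\kappa)$ space $Y$ and $1$-Lipschitz maps
\[
(E,d_E)\longrightarrow Y\longrightarrow (N,d_N)
\]
whose composition is the inclusion. If $w=0$ and $E$ is closed, then $(E,d_E)$ is itself a complete $\CAT(\kappa)$ space.
\end{thmA}

The comparison inequalities in $Y$ are exact, and the radius $100w$ does not depend on the size or the distortion of $E$. Up to the constant, this radius is optimal (Example \ref{sharp}). The width is controlled by familiar invariants.

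\begin{thmA}[Theorem \ref{width}]\label{B}
Let $X$ be a proper $\CAT(\kappa)$ space. If $X$ has covering dimension at most $2$, then $w(X)=0$. If $X$ has asymptotic dimension at most $2$, then $w(X)<\infty$.
\end{thmA}

Thus Theorem \ref{A} contains the theorem of Ricks, and that of Lytchak and Stadler for proper spaces and $\kappa\le0$, with a different proof. (The latter also covers non-proper spaces and $\kappa>0$, which we do not treat.) Ricks suggested an isoperimetric inequality as another route to his theorem. Here it is a consequence: by Reshetnyak's majorization theorem in $Y$, every loop of length $L$ in $E$ bounds a disk of area at most $L^2/4\pi$ in $N$.

There is also an application to groups.

\begin{corA}[Corollary \ref{groups}]\label{C}
A group of type $FP_2$ that coarsely embeds in a proper $\CAT(\kappa)$ space of asymptotic dimension at most $2$ is quasi-isometric to a complete $\CAT(\kappa)$ space. In particular, it is finitely presented and its Dehn function is at most quadratic.
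\end{corA}

This applies to the $FP_2$ subgroups of any $\CAT(0)$ group of asymptotic dimension two. It is an analogue of Gersten's theorem on subgroups of two-dimensional hyperbolic groups \cite{gersten}; see \cite{kp} for related bounds on homological filling functions under coarse embeddings. Our construction depends on a base point, so it does not produce an action of the group on $Y$.

We prove Theorem \ref{B} in Section \ref{sec:width}. Theorem \ref{A} is proved by induction on the radius of a ball containing $E$, alternating two operations on its outermost shell. One prunes off the tree-like parts (Lemma \ref{prune}). The other folds what remains into a locally convex piece and retracts it inward (Lemma \ref{lower}). The main point is that the thickenings made along the way do not accumulate. The folding is that of Stallings \cite{stallings}, and the assembly of convex pieces by Reshetnyak gluing is in the spirit of the treatment of two-convex sets in \cite{akp}.

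\section{Preliminaries}

Throughout, $X$ is a proper $\CAT(\kappa)$ space. For a base point $p\in X$, write $\rho=d(p,\cdot)$, $B_t=\{\rho\le t\}$ and $S_t=\{\rho=t\}$. The nearest-point projection $q_t\colon X\to B_t$ moves points along their geodesics to $p$, and it is $1$-Lipschitz \cite[II.2.4]{bh}. We put $N_r(A)=\{x:\dist(x,A)\le r\}$. Graphs are simplicial.

We use three more standard facts. Gluing two complete $\CAT(\kappa)$ spaces along isometric complete convex subsets gives a $\CAT(\kappa)$ space \cite[II.11.1]{bh}. Completions and ultralimits of $\CAT(\kappa)$ spaces are complete $\CAT(\kappa)$ spaces \cite[II.3.10, II.3.11]{bh}. A complete, simply connected length space that is locally $\CAT(\kappa)$ is $\CAT(\kappa)$; this is the Cartan--Hadamard theorem \cite[II.4.1]{bh}.

\begin{lemma}\label{tree}
Suppose each vertex of a tree carries a complete $\CAT(\kappa)$ space, and each edge carries a nonempty compact convex subset of $X$ with isometric embeddings in the two adjacent vertex spaces. Then the glued space is $\CAT(\kappa)$ and contains each vertex space isometrically. If all edges share a vertex, it is complete.
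\end{lemma}

\begin{proof}
For finite trees, apply the gluing theorem repeatedly. The space over a finite subtree embeds isometrically in the whole, since a chain that leaves it must return through the same edge space. This gives the first claim. For the second, a Cauchy sequence has a subsequence lying either in one vertex space or in pairwise distinct ones. In the latter case its distance to the central space tends to zero. In both cases it converges.
\end{proof}

The next two lemmas are forms of the Mayer--Vietoris sequence. The \defn{multiplicity} of a cover is the largest number of members with a common point, and its \defn{mesh} is the supremum of their diameters.

\begin{lemma}\label{nerve}
Let $K$ be covered by path-connected open sets, with multiplicity at most $2$. Let $\Lambda$ be the $1$-complex whose vertices $v$ are these sets and whose edges $e$ are the path components of their pairwise intersections. Then the path components of $K$ and $\Lambda$ correspond, and there is a natural exact sequence
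\[
\bigoplus_e H_1(e)\to\bigoplus_v H_1(v)\to H_1(K)\to H_1(\Lambda)\to 0.
\]
\end{lemma}

\begin{proof}
The chains subordinate to the cover form the cokernel of the injection $\bigoplus_e C_*(e)\to\bigoplus_v C_*(v)$. In the resulting long exact sequence, the map $\bigoplus_e H_0(e)\to\bigoplus_v H_0(v)$ is the cellular boundary map of $\Lambda$.
\end{proof}

Call a space \defn{$1$-acyclic} if it is nonempty and path connected, and has $H_1=0$.

\begin{lemma}\label{cylinder}
Let $K'$ be the double mapping cylinder of maps $K\leftarrow Q\to G$, with $K$ nonempty and path connected. Suppose $Q\to G$ is bijective on path components and surjective on $H_1$, and that the kernel of $H_1(Q)\to H_1(G)$ maps onto $H_1(K)$. Then $K'$ is $1$-acyclic.
\end{lemma}

\begin{proof}
Clearly $K'$ is path connected. The map $H_1(Q)\to H_1(K)\oplus H_1(G)$ is surjective, and $H_0(Q)\to H_0(K)\oplus H_0(G)$ is injective. Hence $H_1(K')=0$.
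\end{proof}

For the induction we must work with maps rather than subsets.

\begin{definition}
Let $f\colon K\to X$ be continuous. For $z,z'\in K$, let $\ell_f(z,z')\in[0,\infty]$ be the infimum of the lengths of $f\circ c$, over all paths $c$ from $z$ to $z'$ in $K$. A \defn{model} of $f$ consists of a complete $\CAT(\kappa)$ space $Y$, a $1$-Lipschitz map $\pi\colon Y\to X$, and a function $j\colon K\to Y$, such that
\[
\pi\circ j=f\qquad\text{and}\qquad d(j(z),j(z'))\le\ell_f(z,z')\quad\text{for all }z,z'\in K.
\]
\end{definition}

We do not ask $j$ to be continuous. Two properties of models are immediate.
\begin{enumerate}
\item[(M1)] If $f$ is constant along a path in $K$, then so is $j$.
\item[(M2)] If $C\subset X$ is convex and $i\colon C\to K$ is continuous with $f\circ i$ the inclusion, then $j\circ i$ is an isometric embedding.
\end{enumerate}
Declaring the path components of open sets to be open changes neither the paths nor the singular simplices of $K$. When looking for a model, we may therefore assume that $K$ is locally path connected.

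\begin{example}\label{sharp}
Let $X$ be a closed ball of radius $\delta$ in $\R^3$, so $w(X)\le2\delta$, and let $E$ be its boundary sphere. If the inclusion of $(E,d_E)$ in $N_r(E)$ factors continuously through a $\CAT(0)$ space, then $E$ is nullhomotopic in $N_r(E)$, and so $r\ge\delta$. Thus the number $100$ in Theorem \ref{A} cannot be replaced by anything less than $1/2$. In the same way, large spheres in Euclidean or hyperbolic $3$-space show that no uniform radius works in asymptotic dimension three.
\end{example}

\section{The Width Theorem}\label{sec:width}

We show that spheres have one dimension less than the ambient space, in a form that works both at small and at large scales. The argument is a quantitative version of the classical one for cohomological dimension \cite[Chapter VIII]{hw}.

\begin{lemma}\label{drop}
Suppose $B_t$ has a finite open cover of multiplicity at most $3$ and mesh at most $\eps$. Suppose $S_t$ has a finite open cover $\{V_i\}$ of multiplicity at most $3$ and mesh at most $\Delta$, such that each point of $S_t$ is at distance at least $30\eps$ from $S_t\smallsetminus V_i$ for some $i$. Then $\UW(S_t)\le\max\{\Delta,12\eps\}$.
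\end{lemma}

\begin{proof}
We may assume that $t>6\eps$ and that no $V_i$ equals $S_t$, since otherwise the diameter of $S_t$ already obeys the bound. Define $u_i=\dist(\cdot,S_t\smallsetminus V_i)$ on $X$. The normalized functions $u_i/\sum_k u_k$ give a map $\beta$ from $S_t$ to the nerve of $\{V_i\}$, which has dimension at most $2$.

Let $\sigma$ be a triangle of the nerve, say with vertices $1,2,3$. Put $F=\beta^{-1}(\sigma)$ and $F_0=\beta^{-1}(\partial\sigma)$. We claim that $\beta|_{F_0}$ extends to a map $F\to\partial\sigma$.

Give $\R^2$ and $\R^3$ the maximum norm. The map $\xi=(u_1-u_3,u_2-u_3)$ is $2$-Lipschitz. At a point of $F_0$, one of $u_1,u_2,u_3$ vanishes and another is at least $30\eps$, so $\|\xi\|\ge15\eps$ on $F_0$. The map
\[
\Phi=(\xi,\ \rho-t+3\eps)\colon B_t\to\R^3
\]
is also $2$-Lipschitz. Take a partition of unity $\{\chi_k\}$ subordinate to the cover of $B_t$, and a point $z_k$ in each member. Then $\sum_k\chi_k\Phi(z_k)$ is within $2\eps$ of $\Phi$, and its image lies in finitely many triangles. After a small translation we obtain $\Phi'\colon B_t\to\R^3\smallsetminus\{0\}$ with $\|\Phi'-\Phi\|<3\eps$.

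Let $I=[-3\eps,3\eps]$, and compare the maps $F\times I\to\R^3$ given by
\[
\Psi(x,\tau)=(\xi(x),\tau),\qquad \Psi'(x,\tau)=\Phi'\big(q_{t-3\eps+\tau}(x)\big).
\]
Their first two coordinates differ by less than $12\eps+3\eps=15\eps$, and their last coordinates by less than $3\eps$. So the straight homotopy between them misses $0$ on $(F_0\times I)\cup(F\times\partial I)$. Since $\Psi'$ misses $0$ altogether, $\Psi$ pulls the generator of $H^3(\R^3,\R^3\smallsetminus\{0\})$ back to zero in the integral \v Cech cohomology of $(F,F_0)\times(I,\partial I)$. Cross product with the generator of $H^1(I,\partial I)$ is an isomorphism, so $\xi$ pulls the generator of $H^2(\R^2,\R^2\smallsetminus\{0\})$ back to zero in $\check H^2(F,F_0)$.

On $F$, the map $\xi$ is a positive function times the composition of $\beta$ with an affine embedding of $\sigma$ that sends the barycenter to $0$. Hence $\beta^*\colon H^2(\sigma,\partial\sigma)\to\check H^2(F,F_0)$ vanishes, and the class of $\beta|_{F_0}$ in $\check H^1(F_0)$ comes from $\check H^1(F)$. For compact metric spaces, $\check H^1$ classifies maps to the circle up to homotopy. The claim now follows from the homotopy extension theorem.

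Making this replacement over every triangle, we get a map $\beta'$ from $S_t$ to the $1$-skeleton of the nerve. Each $\beta'(x)$ lies in the smallest simplex containing $\beta(x)$. Thus every fiber of $\beta'$ lies in some $V_i$, and $\UW(S_t)\le\Delta$.
\end{proof}

Recall that $X$ has \defn{asymptotic dimension at most $2$} if, for each $\lambda$, it has an open cover of finite mesh and multiplicity at most $3$ such that every ball of radius $\lambda$ lies in a member.

\begin{theorem}[``The Width Theorem'']\label{width}
If $X$ has covering dimension at most $2$, then $w(X)=0$. If $X$ has asymptotic dimension at most $2$, then $w(X)<\infty$.
\end{theorem}

\begin{proof}
In the first case, fix $t$ and $\Delta>0$. Choose a finite open cover of $S_t$ of multiplicity at most $3$ and mesh at most $\Delta$. Lemma \ref{drop} applies for all sufficiently small $\eps$, and gives $\UW(S_t)\le\Delta$.

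In the second case, let $\eps>0$ bound the mesh of a cover of $X$ for $\lambda=1$, and let $\Delta$ bound the mesh of a cover for $\lambda=31\eps$. By compactness, finitely many members of these covers satisfy the hypotheses of Lemma \ref{drop} on $B_t$ and $S_t$, for any $t$. So $w(X)\le\max\{\Delta,12\eps\}$.
\end{proof}

The second case includes groups with no two-dimensional $\CAT(0)$ geometry.

\begin{example}
Brady and Crisp \cite{bc} found a hyperbolic free-by-cyclic group with no proper action on a proper $\CAT(0)$ space of dimension two. It acts geometrically on a $\CAT(0)$ cube complex $X$ by \cite{hagenwise}, and it has asymptotic dimension at most $2$ by \cite{bd}. Hence $w(X)<\infty$.
\end{example}

\section{Pruning}

In this section and the next, fix $p\in X$ and assume that
\begin{equation}\label{norm}
\UW(S_s)<1\quad\text{for all }s>0.
\end{equation}

Given $0<s<t$, we decompose the shell between $S_s$ and $S_t$ as follows. Choose a map $g$ from $S_s$ to a finite graph $\Gamma$ with fibers of diameter less than $1$. By compactness, after subdividing $\Gamma$, the preimage $V_i$ of the open star of each vertex $i$ has diameter less than $1$. Discarding the superfluous part of $\Gamma$, we may choose points $a_i\in V_i$. Define $\varphi=g\circ q_s$ on $\{\rho>s\}$, let $W_i$ be the preimage under $\varphi$ of the open star of $i$, and put
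\[
D_i=\{x\in B_t: d(x,a_i)\le 1+t-s\}.
\]
These sets have the following properties.
\begin{enumerate}
\item[(S1)] The $W_i$ form an open cover of $\{\rho>s\}$ of multiplicity at most $2$, and $W_i\cap B_t\subset D_i$.
\item[(S2)] Each $D_i$ is compact and convex, has diameter at most $2(1+t-s)$, and lies in $\{\rho\ge 2s-t-1\}$.
\item[(S3)] For $s<\tau\le t$ we have $\varphi\circ q_\tau=\varphi$ and $q_\tau(D_i)\subset D_i$.
\end{enumerate}
The last inclusion holds because $q_\tau$ is $1$-Lipschitz and fixes $a_i$.

Each step of the induction will thicken $K$ near the top. To keep these thickenings from adding up, we record separately the points of a model that are close to the untouched lower part.

\begin{definition}
A \defn{map of height $t$} is a continuous map $f\colon K\to B_t$ with $K$ $1$-acyclic. Write $K_{<a}=\{z\in K:\rho(f(z))<a\}$. A model $(Y,\pi,j)$ of $f$ is \defn{$(r,a)$-tight} if
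\[
Y=N_r\big(j(K)\big)\cup N_{100}\big(j(K_{<a})\big).
\]
\end{definition}

The first operation keeps the height and improves the tightness.

\begin{lemma}\label{prune}
Let $f$ be a map of height $t\ge6$. There is a family of maps $f_\alpha$ of height $t$ with the following property. If every $f_\alpha$ has an $(88,t-11)$-tight model, then $f$ has a $(12,t-4)$-tight model.
\end{lemma}

\begin{proof}
Use the decomposition above with $s=t-5$. The sets $D_i$ have diameter at most $12$ and lie in $\{\rho\ge t-11\}$. A \defn{cell} is a path component $v$ of one of the sets $f^{-1}(W_i)$, and we then write $D_v=D_i$. Cells are open, $f(v)\subset D_v$, and each point of $K$ lies in at most two cells.

Put $L=K_{<t-4}$. Call a cell \defn{low} if it meets $L$, and \defn{high} otherwise. Let $K_\alpha$ be the path components of the union of $L$ and the low cells. Together with the high cells, they form an open cover of $K$ of multiplicity at most $2$. Since $H_1(K)=0$, the $1$-complex $\Lambda$ of Lemma \ref{nerve} is a tree.

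For a high cell $u$, the intersection $K_\alpha\cap u$ is the disjoint union of the open sets $v\cap u$, where $v$ ranges over the low cells in $K_\alpha$. So every edge $e$ of $\Lambda$ lies in exactly two cells $v$ and $u$. Put $D_e=D_v\cap D_u$. This is a compact convex set containing $f(e)$.

Form $K_\alpha^+$ by attaching to $K_\alpha$ the mapping cylinder of $f\colon v\to D_v$ for each low cell $v\subset K_\alpha$. Extend $f$ to $f_\alpha\colon K_\alpha^+\to B_t$, constant along the cylinder lines and equal to the inclusion on each copy of $D_v$. By Lemma \ref{nerve}, $H_1(K_\alpha)$ is generated by the images of the groups $H_1(e)$ of the adjacent edges, hence by those of the low cells. By Lemma \ref{cylinder}, $K_\alpha^+$ is $1$-acyclic. Thus $f_\alpha$ is a map of height $t$. Note that:
\begin{enumerate}
\item[(a)] every point of $K_\alpha^+$ is within $\ell_{f_\alpha}$-distance $12$ of $L\cap K_\alpha$, because one may travel through the attached sets $D_v$;
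\item[(b)] $(K_\alpha^+)_{<t-11}\subset L\cap K_\alpha$.
\end{enumerate}

Now let $(Y_\alpha,\pi_\alpha,j_\alpha)$ be $(88,t-11)$-tight models of the maps $f_\alpha$. We build a tree of spaces over $\Lambda$. To the vertex $K_\alpha$ assign $Y_\alpha$, to a high cell $u$ assign $D_u$, and to an edge $e$ assign $D_e$. The set $D_e$ maps to $D_u$ by inclusion. If $e$ lies in a low cell $v\subset K_\alpha$, then $D_e\subset D_v$ maps to $Y_\alpha$ by $j_\alpha$, isometrically by (M2). Let $Y$ be the completion of the glued space. It is $\CAT(\kappa)$ by Lemma \ref{tree}. The maps $\pi_\alpha$ and the inclusions $D_u\to X$ combine to a $1$-Lipschitz map $\pi\colon Y\to X$.

Define $j$ to be $j_\alpha$ on $K_\alpha$, and $f\colon u\to D_u$ on a high cell $u$. These definitions agree on overlaps, by (M1) for the cylinder lines. Clearly $\pi\circ j=f$. Any path in $K$ can be subdivided into paths lying in members of the cover, so $d(j(z),j(z'))\le\ell_f(z,z')$. Thus we have a model.

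Each high vertex space $D_u$ lies in $N_{12}(j(K))$. By (a), (b) and $88+12=100$, each $Y_\alpha$ lies in $N_{100}(j(L))$. The union of these two neighborhoods is closed and dense, so it is all of $Y$.
\end{proof}

\section{Lowering the height}

The second operation reduces the height, at a fixed cost in tightness.

\begin{lemma}\label{lower}
Let $f\colon K\to B_t$ be a map of height $t\ge3$. There is a map $f'$ of height $t-1$ with the following property. If $r\ge1$, $a\le t-5$, and $f'$ has an $(r,a)$-tight model, then $f$ has an $(r+7,a)$-tight model.
\end{lemma}

The proof occupies this section. We use the shell decomposition with $s=t-2$, so the sets $D_i$ have diameter at most $6$ and lie in $\{\rho\ge t-5\}$. Abbreviate $q=q_{t-1}$.

We begin by folding the top of $K$. Let $Q=\{z\in K:\rho(f(z))>s\}$. For each path component of $Q$, take the connected covering of a component of $\Gamma$ that corresponds to the image of its fundamental group under $\varphi\circ f$. Let $\widetilde\Gamma$ be the disjoint union of these coverings, and let $\psi\colon Q\to\widetilde\Gamma$ be the lift of $\varphi\circ f$. Then $\psi$ is bijective on path components and surjective on their fundamental groups. For a vertex $v$ of $\widetilde\Gamma$ over $i$, write $W_v=W_i$ and $D_v=D_i$.

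Let $Z$ be the smallest subgraph containing $\psi(Q)$. Its part in each component of $\widetilde\Gamma$ is connected and carries the whole fundamental group. So $\widetilde\Gamma$ is obtained from $Z$ by attaching trees at vertices. Each vertex $v\notin Z$ has a \defn{parent} $v^-$, its neighbor in the direction of $Z$, and each edge outside $Z$ joins a vertex to its parent. Define compact convex sets, possibly empty, by
\[
C_v=D_v\quad\text{if }v\in Z,\qquad C_v=C_{v^-}\cap D_v\quad\text{if }v\notin Z.
\]
By (S3), they are invariant under $q_\tau$ for $s<\tau\le t$. Put $A_v=W_v\cap C_v$. The purpose of the definition is that
\begin{equation}\label{match}
A_v\cap W_u=A_u\cap W_v\qquad\text{for adjacent vertices }u,v.
\end{equation}
Indeed, a point of $W_u\cap W_v\cap B_t$ lies in $D_u\cap D_v$, so it lies in $C_u$ if and only if it lies in $C_v$.

Let $G\subset X\times\widetilde\Gamma$ be the union of the sets $C_v\times\{v\}$ over all vertices $v$ and the sets $(C_u\cap C_v)\times[u,v]$ over all edges $[u,v]$. By (S1), the map $(f,\psi)$ sends $Q$ into $G$. Let $K'$ be the double mapping cylinder of $K\hookleftarrow Q\to G$. Extend $f$ to $f^+\colon K'\to B_t$, constant along the cylinder lines and equal to the first projection on $G$. Finally, put $f'=q\circ f^+$.

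\begin{lemma}\label{fold}
The map $f'\colon K'\to B_{t-1}$ is a map of height $t-1$. Every point of $K'$ is within $\ell_{f'}$-distance $6$ of $K$, and $K'_{<a}=K_{<a}$ for $a\le t-5$.
\end{lemma}

\begin{proof}
The image $G_0$ of $G$ in $\widetilde\Gamma$ is a subgraph containing $Z$. If it contains a vertex $v\notin Z$, then it contains the edge $[v,v^-]$. Hence $\psi\colon Q\to G_0$ is bijective on path components and surjective on $H_1$. The preimages in $G$ of the open stars and open edges of $G_0$ are contractible. By Lemma \ref{nerve}, $G\to G_0$ is bijective on path components and an isomorphism on $H_1$. Lemma \ref{cylinder} now shows that $K'$ is $1$-acyclic.

Let $(x,y)\in G$. Keeping $x$ fixed, we can slide $y$ to a vertex, and then from parent to parent until it reaches a vertex $v\in Z$. There is $z\in Q$ with $\psi(z)$ in the open star of $v$. Move $x$ to $f(z)$ along a geodesic in $C_v$, slide $v$ to $\psi(z)$, and follow the cylinder line to $z$. The image of this path under $f'$ has length at most $6$. Points on cylinder lines are at $\ell_{f'}$-distance zero from $K$.

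The last claim holds because $\rho\circ f'\ge t-5$ on $K'\smallsetminus K$, and $q$ is the identity on $B_{t-1}$.
\end{proof}

Let $(Y',\pi',j')$ be a model of $f'$. We restore the top of the shell by attaching the sets $A_v$ to $Y'$. For $x\in W_v$, let $y_v(x)$ be the lift of $\varphi(x)$ to the open star of $v$. Define the set
\[
Y=Y'\ \sqcup\ \big\{(x,y_v(x)) : v\text{ a vertex of }\widetilde\Gamma,\ x\in A_v,\ \rho(x)>t-1\big\}
\]
and maps $\iota_v\colon A_v\to Y$ by
\[
\iota_v(x)=\begin{cases}(x,y_v(x))&\text{if }\rho(x)>t-1,\\ j'(x,v)&\text{if }\rho(x)\le t-1.\end{cases}
\]
By (M1), adjacent vertices $u,v$ satisfy $\iota_u=\iota_v$ on the set \eqref{match}. By (M2), the map $x\mapsto j'(x,v)$ is an isometric embedding of $C_v\cap B_{t-1}$ in $Y'$.

A \defn{step} in $Y$ is either a pair of points of $Y'$, whose cost is their distance in $Y'$, or a pair $\iota_v(x),\iota_v(x')$ with $[x,x']\subset A_v$, whose cost is $d(x,x')$. Let $d_Y$ be the infimal total cost of a chain of steps. Since $W_v$ is open and $C_v$ is convex, a sufficiently fine subdivision of a path in $A_v$ has all its chords in $A_v$. Therefore
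\begin{equation}\label{short}
d_Y(\iota_v(x),\iota_v(x'))\le\operatorname{length}(c)\quad\text{for each path $c$ from $x$ to $x'$ in }A_v.
\end{equation}
The radial segment from $x\in A_v$ to $q(x)$ lies in $A_v$, so $d_Y$ is finite. Let $\pi\colon Y\to X$ be $\pi'$ on $Y'$ and the first projection elsewhere. Then $\pi\circ\iota_v$ is the inclusion, and $\pi$ is $1$-Lipschitz.

\begin{lemma}\label{local}
$(Y,d_Y)$ is a complete $\CAT(\kappa)$ space.
\end{lemma}

\begin{proof}
Fix $x_0\in X$. We compare $Y$, over a small closed ball $O$ of radius $\eps$ about $x_0$, with a simpler space $M$.

If $\rho(x_0)\le s$, choose $O\subset B_{t-1}$ and put $M=Y'$. All points of $Y$ over $O$ lie in $Y'$, and the cost of any step between them is their distance in $Y'$.

If $\rho(x_0)>s$, choose $O$ inside one of the sets $W_i$. For each vertex $v$ over $i$, take a copy of the compact convex set $O\cap C_v=O\cap A_v$, and glue it to $Y'$ along $O\cap C_v\cap B_{t-1}$ by $x\mapsto j'(x,v)$. Call the result $M$. By Lemma \ref{tree}, $M$ is a disjoint union of complete $\CAT(\kappa)$ spaces; a copy with empty gluing set is a separate component, at infinite distance from the rest. The maps $\iota_v$ identify the points of $M$ over $O$ with the points of $Y$ over $O$. The steps over $O$ correspond as well. To see this, consider a step given by $\iota_u$ and a segment $[x,x']\subset O\cap A_u$, where $u$ does not lie over $i$. Then $W_u$ meets $W_i$, so $u$ has a neighbor $v$ over $i$. By \eqref{match}, the same step is given by $\iota_v$ and the same segment in $O\cap C_v$.

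In either case, a chain of cost less than $\eps/2$ that starts over the $\eps/2$-ball about $x_0$ stays over $O$. Thus $\min\{d_Y,\eps/2\}=\min\{d_M,\eps/2\}$ over that ball. In particular, if $d(\pi(y),x_0)<\eps/4$, then the closed $\eps/5$-ball about $y$ in $Y$ is isometric to the corresponding ball in $M$. It follows that $d_Y$ is a metric and is locally $\CAT(\kappa)$. It also follows that $Y$ is complete: a Cauchy sequence projects to a sequence converging to some $x_0$, so its tail lies in one such ball. Each step is realized by a path no longer than its cost, so $Y$ is a length space.

For $t-1\le\tau\le t$, define $h_\tau\colon Y\to Y$ to be the identity on $Y'$ and to satisfy $h_\tau\circ\iota_v=\iota_v\circ q_\tau$. This is well defined by (S3) and \eqref{match}. By \eqref{short}, each $h_\tau$ is $1$-Lipschitz and $d_Y(h_\tau(y),h_{\tau'}(y))\le|\tau-\tau'|$. The map $h_t$ is the identity. The map $h_{t-1}$ takes values in $Y'$ and is $1$-Lipschitz for the original metric of $Y'$, as one checks on steps. Since $Y'$ is contractible, so is $Y$. Now apply the Cartan--Hadamard theorem.
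\end{proof}

\begin{proof}[Proof of Lemma \ref{lower}]
Take $f'$ and $Y$ as above, with $Y'$ an $(r,a)$-tight model. If $z\in Q$ and $\psi(z)$ lies in the open star of $v$, then $f(z)\in A_v$. Applying (M1) to the cylinder line at $z$, to a slide in $\widetilde\Gamma$, and to a radial segment in $C_v$, we get
\begin{equation}\label{radial}
j'(z)=j'(f(z),v)=j'\big(q(f(z)),v\big)=\iota_v\big(q(f(z))\big).
\end{equation}
Define $j(z)=\iota_v(f(z))$ for such $z$, and $j(z)=j'(z)$ whenever $\rho(f(z))\le t-1$. By \eqref{match} and \eqref{radial}, these definitions are consistent, and $\pi\circ j=f$. A path in $K$ can be subdivided into paths that lie either in $K_{<t-1}$, where $f=f'$ and $j=j'$, or in the preimage under $\psi$ of an open star, where \eqref{short} applies. So $(Y,\pi,j)$ is a model of $f$.

By \eqref{radial}, $d_Y(j(z),j'(z))\le1$ for all $z\in K$. With Lemma \ref{fold}, this gives $j'(K')\subset N_7(j(K))$ and $j'(K'_{<a})=j(K_{<a})$. Hence
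\[
Y'\subset N_{r+7}(j(K))\cup N_{100}(j(K_{<a})).
\]
Each remaining point $\iota_v(x)$ is within distance $1$ of $j'(q(x),v)$, hence within $8\le r+7$ of $j(K)$.
\end{proof}

\section{Curvature}

We now combine the two operations.

\begin{lemma}\label{bounded}
Assume \eqref{norm}. Every map of height $t$ has a $(20,t-4)$-tight model. In particular, it has a model with $Y=N_{100}(j(K))$.
\end{lemma}

\begin{proof}
We induct on the integer part of $t$. If $t<10$, take $Y=B_t$ and $j=f$.

Let $t\ge10$, and let $f_\alpha$ be the maps given by Lemma \ref{prune}. Apply Lemma \ref{lower} to $f_\alpha$ seven times, at the heights $t,t-1,\dots,t-6$. The result is a map of height $t-7$, which by induction has a $(20,t-11)$-tight model. The value $a=t-11$ is allowed in all seven applications. So $f_\alpha$ has a $(69,t-11)$-tight model. As $69\le88$, Lemma \ref{prune} gives a $(12,t-4)$-tight model of $f$.
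\end{proof}

An ultralimit removes the bound on the height.

\begin{theorem}\label{main}
Let $X$ be a proper $\CAT(\kappa)$ space with $w=w(X)<\infty$. Let $K$ be $1$-acyclic, and let $f\colon K\to X$ be a continuous map with $\ell_f$ finite. Then $f$ has a model $(Y,\pi,j)$ with
\[
\pi(Y)\subset N_{100w}(f(K)).
\]
If the preimages of bounded sets under $f$ are totally bounded for $\ell_f$, then moreover $Y=N_{100w}(j(K))$.
\end{theorem}

\begin{proof}
Fix $z_0\in K$ and put $o=f(z_0)$. Choose $\delta_n>w$ with $\delta_n\to w$, and points $p_n$ about which all spheres have $1$-width less than $\delta_n$. Let $f_n$ be the composition of $f$ with the projection onto the closed ball of radius $d(p_n,o)+n$ about $p_n$. Then $\ell_{f_n}\le\ell_f$, and $f_n(z)=f(z)$ whenever either of these points is at distance less than $n$ from $o$.

Rescale the metric by $1/\delta_n$, which replaces $\kappa$ by another nonpositive constant. Apply Lemma \ref{bounded} and scale back. This gives models $(Y_n,\pi_n,j_n)$ of $f_n$ with $Y_n=N_{100\delta_n}(j_n(K))$.

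Let $Y$ be the ultralimit of the pointed spaces $(Y_n,j_n(z_0))$ along a nonprincipal ultrafilter $\omega$. It is a complete $\CAT(\kappa)$ space. Since $\ell_f$ is finite, $j(z)=(j_n(z))_n$ defines a point of $Y$. Since $X$ is proper, $\pi((y_n)_n)=\lim_\omega\pi_n(y_n)$ defines a $1$-Lipschitz map $Y\to X$. Clearly $(Y,\pi,j)$ is a model of $f$.

Given $y=(y_n)_n\in Y$, choose $z_n\in K$ with $d(y_n,j_n(z_n))\le100\delta_n+1/n$. The points $f_n(z_n)$ stay in a bounded set, so $f_n(z_n)=f(z_n)$ for large $n$. Hence $\dist(\pi(y),f(K))\le100w$. Under the last hypothesis, for each $\eta>0$ there is $z\in K$ with $\ell_f(z,z_n)<\eta$ for $\omega$-almost all $n$. Then $d(y,j(z))\le100w+\eta$.
\end{proof}

\begin{corollary}\label{subsets}
Let $w=w(X)<\infty$, let $E\subset X$ be rectifiably connected with $H_1(E)=0$, and put $N=N_{100w}(E)$. Then the inclusion $(E,d_E)\to(N,d_N)$ factors by $1$-Lipschitz maps through a complete $\CAT(\kappa)$ space. If $w=0$ and $E$ is closed, then $(E,d_E)$ is a complete $\CAT(\kappa)$ space.
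\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to the inclusion $f\colon E\to X$, for which $\ell_f=d_E$. Since $Y$ is geodesic and $\pi(Y)\subset N$, the map $\pi$ is $1$-Lipschitz for $d_N$.

If $w=0$ and $E$ is closed, then $N=E$. So $j$ is an isometric embedding of $(E,d_E)$, and $j\circ\pi$ is a $1$-Lipschitz retraction of $Y$ onto $j(E)$. The image of such a retraction is closed, and it is convex because geodesics in $Y$ are unique.
\end{proof}

Recall that a \defn{coarse embedding} is a map under which distances are bounded above and below by proper nondecreasing functions of the original distances. In the next statement, $FP_2$ may be taken over any nonzero commutative ring.

\begin{corollary}\label{groups}
Let $H$ be a group of type $FP_2$ that coarsely embeds in a proper $\CAT(\kappa)$ space $X$ with $w(X)<\infty$, for instance one of asymptotic dimension at most $2$. Then $H$ is quasi-isometric to a complete $\CAT(\kappa)$ space. It is finitely presented, and its Dehn function is at most quadratic.
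\end{corollary}

\begin{proof}
Since $H$ is of type $FP_2$, we can attach finitely many orbits of $2$-cells to a Cayley graph of $H$ to obtain a $1$-acyclic complex $K$. Triangulate $K$ equivariantly and give it the equilateral path metric. Then $K$ is proper and quasi-isometric to $H$. By geodesic coning over the simplices, the coarse embedding of $H$ gives a Lipschitz coarse embedding $f\colon K\to X$. In particular, $\ell_f$ is bounded by a multiple of $d_K$, and preimages of bounded sets are totally bounded for $\ell_f$. With $w=w(X)$, Theorem \ref{main} gives a model in which $j$ is Lipschitz and $Y=N_{100w}(j(K))$.

Let $z,z'\in K$. Divide the geodesic from $j(z)$ to $j(z')$ into $m$ segments of length at most $1$, where $1\le m\le d(j(z),j(z'))+1$. Choose points $z=z_0,z_1,\dots,z_m=z'$ of $K$ whose images under $j$ are within $100w+1$ of the division points. Applying $\pi$, we find $d(f(z_k),f(z_{k+1}))\le200w+3$. As $f$ is a coarse embedding, $d_K(z_k,z_{k+1})\le c$ for a constant $c$ independent of $z$ and $z'$. Thus $d_K(z,z')\le c\,(d(j(z),j(z'))+1)$, and $j$ is a quasi-isometry.

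The geodesics of $Y$ now give a bounded quasi-geodesic combing of $H$. As usual, such a combing divides any loop of length $n$ into $O(n^2)$ loops of bounded length, which proves the last assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{akp}
S.~Alexander, V.~Kapovitch, and A.~Petrunin, \emph{An invitation to Alexandrov geometry: CAT(0) spaces}, SpringerBriefs in Mathematics, Springer, 2019.

\bibitem{bd}
G.~Bell and A.~Dranishnikov, \emph{A Hurewicz-type theorem for asymptotic dimension and applications to geometric group theory}, Trans. Amer. Math. Soc. \textbf{358} (2006), 4749--4764.

\bibitem{bc}
N.~Brady and J.~Crisp, \emph{CAT(0) and CAT($-1$) dimensions of torsion free hyperbolic groups}, Comment. Math. Helv. \textbf{82} (2007), 61--85.

\bibitem{bh}
M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren der mathematischen Wissenschaften, vol.~319, Springer, 1999.

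\bibitem{gersten}
S.~M. Gersten, \emph{Subgroups of word hyperbolic groups in dimension 2}, J. London Math. Soc. (2) \textbf{54} (1996), 261--283.

\bibitem{hagenwise}
M.~F. Hagen and D.~T. Wise, \emph{Cubulating hyperbolic free-by-cyclic groups: the general case}, Geom. Funct. Anal. \textbf{25} (2015), 134--179.

\bibitem{hw}
W.~Hurewicz and H.~Wallman, \emph{Dimension theory}, Princeton University Press, 1941.

\bibitem{kp}
R.~Kropholler and M.~Pengitore, \emph{A coarse embedding theorem for homological filling functions}, arXiv:2008.11090.

\bibitem{ls}
A.~Lytchak and S.~Stadler, \emph{Curvature bounds of subsets in dimension two}, arXiv:2105.00726.

\bibitem{ricks}
R.~Ricks, \emph{Closed subsets of a CAT(0) 2-complex are intrinsically CAT(0)}, arXiv:1909.00048.

\bibitem{stallings}
J.~R. Stallings, \emph{Topology of finite graphs}, Invent. Math. \textbf{71} (1983), 551--565.

\end{thebibliography}

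\end{document}
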